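\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\HR}{{\mathbb H}^2\times{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-proper complete minimal surfaces of arbitrary topology embedded in a slab of $\HR$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rodr\'\i guez and Tinaglia showed that a complete minimal disk embedded in $\HR$ need not be proper. In this paper we prove that every open surface, orientable or not, admits a complete non-proper minimal embedding in $\HR$. The examples are stable, have bounded curvature and lie in any prescribed horizontal slab of height greater than $\pi$. In particular, $\HR$ contains a complete embedded minimal M\"obius band. In the same slabs we construct a complete minimal disk without self-intersections which accumulates at each of its own points. Its closure is a minimal lamination with uncountably many leaves, none of which is proper.
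\end{abstract}

\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 49Q05, 53C42

\section{Introduction}

The topological types of properly embedded minimal surfaces in $\HR$ are known. Such a surface separates and is therefore orientable, and Coskunuzer~\cite{cos3} proved that every open orientable surface occurs. In this paper we study complete embedded examples which are not proper. The first ones were found by Rodr\'\i guez and Tinaglia~\cite{rt}. Their helicoidal-Scherk examples are disks, invariant by a vertical translation, which accumulate on finitely many vertical planes.

Our main examples show that, once properness is dropped, no topological restriction is left, even for stable surfaces of bounded height. An {\em open surface} is a connected non-compact surface without boundary; it may have infinite genus and any space of ends. We call a minimal surface {\em stable} if its two-sided double cover is stable.

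\begin{theorem}\label{thm:A}
Let $S$ be an open surface, orientable or not, and let $h_0>\pi$. There exists a complete, stable, non-proper minimal surface $M$ embedded in $\HH\times(0,h_0)$ which is diffeomorphic to $S$ and has bounded second fundamental form. The set $\overline M\setminus M$ is a non-empty, locally finite, disjoint union of properly embedded stable minimal annuli. It is a single annulus if $S$ is orientable.
\end{theorem}

In Theorem~\ref{thm:A} the embedding is a homeomorphism onto its image. In the Calabi-Yau problem ``embedded'' usually means only injectively immersed, which allows a surface to accumulate on itself. Our second family of examples shows that this happens.

\begin{theorem}\label{thm:B}
Let $h_0>\pi$. There exists a complete, stable, injectively immersed minimal disk $M\subset\HH\times(0,h_0)$, with bounded second fundamental form, such that every point of $M$ is the limit in $\HR$ of a sequence which diverges in $M$. The closure $\overline M$ is a minimal lamination with uncountably many leaves. Each leaf is dense in $\overline M$, and no leaf is proper.
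\end{theorem}

These results should be compared with what is known about the Calabi-Yau conjectures for embedded surfaces. Colding and Minicozzi~\cite{cm} proved that in $\R^3$ completeness, embeddedness and finite topology force a minimal surface to be proper; see also Meeks and Rosenberg~\cite{mr}. So $\R^3$ contains no complete embedded minimal M\"obius band. In ${\mathbb H}^3$, non-proper complete embedded minimal disks were constructed by Coskunuzer~\cite{cos1}, by Coskunuzer, Meeks and Tinaglia~\cite{cmt1} and by Hoffman and White~\cite{hw}. Coskunuzer~\cite{cos2} also obtained non-proper examples in ${\mathbb H}^3$ of every orientable topological type. In $\HR$, besides the disks of~\cite{rt}, there are non-proper stable disks of constant mean curvature $H\in(0,\frac12)$ which spiral between two catenoids~\cite{cmt2}. The non-orientable surfaces in~\cite{rt} live in quotients of $\HR$. To our knowledge, neither a complete embedded non-orientable minimal surface nor a minimal lamination without proper leaves was known in $\HR$ or in ${\mathbb H}^3$.

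The height $\pi$ is related to the Slab Theorem of Collin, Hauswirth and Rosenberg~\cite{chr}: a properly embedded minimal surface with finite topology and one end, contained in a slab of height less than $\pi$, is an entire graph. This shows that $\pi$ is optimal for the proper version of our construction (Remark~\ref{rem:proper}). We do not know whether it is optimal in Theorems~\ref{thm:A} and~\ref{thm:B}.

The examples in~\cite{rt} come from Schwarz reflection of Jenkins-Serrin graphs. We instead glue translation-invariant minimal surfaces along geodesics which are far apart. The perturbation argument is of a standard kind; see Mart\'\i n, Mazzeo and Rodr\'\i guez~\cite{mmr} for a gluing construction in $\HR$ with other pieces. The difficulty is embeddedness, because infinitely many sheets of our approximate solution may coincide. We prescribe an order on these sheets, as one does for curves carried by a train track~\cite{ph}, and prove that the exact solution separates them in that order. The idea of spiraling onto a stable annulus appears in~\cite{cmt1,cmt2,hw}. The idea of adding topology near infinity along an exhaustion is taken from~\cite{fmm,mw,cos3}.

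The pieces are described in the next section and glued in Section~\ref{sec:folded}. In Section~\ref{sec:spiral} we construct a non-proper disk and a M\"obius band, and in Section~\ref{sec:top} we generalize them to prove Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in the last section.

\section{Translation-invariant examples}\label{sec:models}

We fix $h>\pi$ and denote by $t$ the coordinate in $\R$. Given a complete geodesic $\gamma\subset\HH$, let $s=s_\gamma$ be the signed distance to $\gamma$ and $r$ the arc length along $\gamma$. The metric of $\HR$ is $ds^2+\cosh^2 s\,dr^2+dt^2$. The minimal surfaces invariant by translation in $r$ are well known~\cite{hau,st}, and we recall what we need.

A unit speed curve $(s(\sigma),t(\sigma))$ generates a surface with unit normal $N=-t'\partial_s+s'\partial_t$ and principal curvatures $t'\tanh s$ and $s't''-t's''$. The surface is minimal if, for a constant $c$,
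\begin{equation}\label{eq:ode}
t'\cosh s=\pm c,\qquad s''=(t')^2\tanh s .
\end{equation}
This leads to the functions
\[
k_c(s)=\int_s^\infty\frac{c\,dx}{\sqrt{\cosh^2x-c^2}},\qquad c\geq0 .
\]
For $0<c<1$ the function $k_c$ is defined on $\R$. The number $k_c(-\infty)$ depends continuously on $c$, tends to $0$ as $c\to0$ and tends to $\infty$ as $c\to1$. We fix $c_1\in(0,1)$ with $k_{c_1}(-\infty)=h$, so that $k_{c_1}(-s)=h-k_{c_1}(s)$. For $c>1$ we have
\[
k_c(\operatorname{arccosh}c)=\int_1^\infty\frac{dy}{\sqrt{(y^2-1)(y^2-c^{-2})}},
\]
which tends to $\infty$ as $c\to1$ and to $\pi/2$ as $c\to\infty$. Since $h>\pi$, we can fix $c_2>1$ with $k_{c_2}(s_*)=h/2$, where $s_*=\operatorname{arccosh}c_2$.

We call the following six complete minimal surfaces the {\em models} along $\gamma$.
\begin{itemize}
\item Two {\em slices} ($c=0$): $t=0$ and $t=h$.
\item Two {\em steps} ($c=c_1$): $t=k_{c_1}(s)$ and $t=k_{c_1}(-s)$.
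\item Two {\em folds} ($c=c_2$): the union of the graphs $t=k_{c_2}(s)$ and $t=h-k_{c_2}(s)$ over $\{s\geq s_*\}$, and its image by $s\mapsto-s$. These are the so-called tall rectangles. They are smooth, with $|\sinh s|=(c_2^2-1)^{1/2}\cosh\sigma$.
\end{itemize}

A {\em port} of $\gamma$ is a choice of a side of $\gamma$ and of a {\em level}, $0$ or $h$. Over $\{|s|>s_*\}$ each model consists of two graphs, its {\em wings}. A wing has the form $t=k_c(|s|)$ (level $0$) or $t=h-k_c(|s|)$ (level $h$) on one side of $\gamma$, and so it determines a port. Each pair of distinct ports is joined by exactly one model. The functions $k_{c_i}$ and their derivatives are $O(e^{-s})$ as $s\to\infty$, and
\begin{equation}\label{eq:order}
0=k_0<k_{c_1}<k_{c_2}\leq h/2\qquad\text{on }[s_*,\infty).
\end{equation}
It follows from~\eqref{eq:order} that {\em two distinct models along $\gamma$ are disjoint, unless they are the two steps.}

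We next show that one function is a strict supersolution of the Jacobi operator $L=\Delta+|A|^2+\operatorname{Ric}(N,N)$ on all the models. Set
\[
\eta=\frac1{8c_2^2},\qquad a=1-\eta,\qquad \mu=a\eta,\qquad w_\gamma=(\cosh s_\gamma)^{-a}.
\]

\begin{lemma}\label{lem:super}
On each model along $\gamma$ we have $Lw_\gamma\leq-\mu w_\gamma$.
\end{lemma}

\begin{proof}
Put $T=\tanh^2s$ and $P=(t')^2=c^2(1-T)\in[0,1]$. Then $|A|^2=2PT$ and $\operatorname{Ric}(N,N)=-P$. With $\phi=\log\cosh s$, the Laplacian of a function $f(\sigma)$ is $f''+\phi'f'$. By~\eqref{eq:ode},
\[
(\phi')^2=T(1-P),\qquad \phi''=(1-T)(1-P)+TP .
\]
Since $w_\gamma=e^{-a\phi}$, we obtain
\begin{align*}
\frac{Lw_\gamma}{w_\gamma}
&=-a\phi''+(a^2-a)(\phi')^2+P(2T-1)\\
&=-a(1-P)\big(1-T+\eta T\big)-P\big(1-T-\eta T\big)\\
&\leq-a(1-T)-a\eta T+2\eta P\\
&=-(a-2\eta c^2)(1-T)-a\eta T .
\end{align*}
Finally, $a-2\eta c^2\geq\frac58>a\eta$.
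\end{proof}

\section{Folded examples}\label{sec:folded}

Let $0<\delta<1$. A non-empty countable family $\Gamma$ of disjoint complete geodesics of $\HH$ is {\em $\delta$-sparse} if
\[
\sum_{\gamma'\in\Gamma\setminus\{\gamma\}}e^{-d(\gamma,\gamma')/4}\leq\delta\qquad\text{for every }\gamma\in\Gamma .
\]
Its geodesics are then at mutual distance at least $D=4\log(1/\delta)$. We call the components of $\HH\setminus\bigcup\Gamma$ {\em tiles}.

\begin{definition}\label{def:pattern}
A {\em pattern} $\cP$ over $\Gamma$ consists of the data (P1) and (P2), subject to the conditions (P3) and (P4).
\begin{itemize}
\item[(P1)] Each tile has a totally ordered, at most countable, possibly empty set of {\em sheets}. Each sheet is {\em lower} (level $0$) or {\em upper} (level $h$), and the lower sheets precede the upper ones.
\item[(P2)] For each $\gamma\in\Gamma$, the sheets of the two tiles adjacent to $\gamma$ are partitioned into pairs, called {\em links}. The two sheets of a link occupy different ports of $\gamma$. Thus each link determines a model along $\gamma$.
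\item[(P3)] Links do not cross. That is, if we list the sheets on one side of $\gamma$ in increasing order, followed by those on the other side in decreasing order, then no two links at $\gamma$ are interlaced in this list.
\end{itemize}
Two distinct sheets $v,v'$ are {\em parallel} if they have the same tile and the same level. Let $\gamma$ be a side of that tile and let $\bar v,\bar v'$ be linked to $v,v'$ at $\gamma$. If the two links have the same model, then $\bar v,\bar v'$ are parallel and we say that $(v,v')$ {\em continues} to $(\bar v,\bar v')$. Otherwise we say that $(v,v')$ {\em splits} at $\gamma$.
\begin{itemize}
\item[(P4)] From every pair of parallel sheets, some finite (possibly empty) sequence of continuations leads to a pair which splits.
\end{itemize}
\end{definition}

Take a copy of the closed tile for each sheet, and glue two copies along $\gamma$ whenever their sheets are linked at $\gamma$. This gives a surface $|\cP|$ without boundary, possibly disconnected.

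\begin{proposition}\label{prop:main}
Given $h>\pi$ and $\varepsilon>0$, there exists $\delta>0$ with the following property. For every pattern $\cP$ over a $\delta$-sparse family, there are a surface $\Sigma$ homeomorphic to $|\cP|$ and an injective, complete, stable minimal immersion
\[
X\colon\Sigma\to\HH\times(-\varepsilon,h+\varepsilon)
\]
with bounded second fundamental form.
\end{proposition}

We call these surfaces {\em folded examples}. The rest of this section proves the proposition. We use a parameter $R\geq s_*+2$ and always assume $\delta\leq e^{-2R}$, so that $D>2R+6$. We will first take $R$ large and then $\delta$ small, both independently of the pattern. The letter $C$ denotes constants which depend only on $h$.

\paragraph{The approximate solution.}
Fix a smooth function $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Given a model $E$, let $E_R$ be the surface obtained by replacing $k_c(|s|)$ with $\chi(|s|-R)\,k_c(|s|)$ in both wings. It is horizontal for $|s|\geq R+1$.

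For each sheet, with tile $\Omega$ and level $\ell$, take a copy of
\[
\{x\in\Omega\ |\ d(x,\partial\Omega)\geq R+2\}\times\{\ell\},
\]
its {\em flat piece}. For each link, with model $E$, take a copy of $E_R\cap\{|s|\leq R+2\}$, its {\em link piece}. Glue each link piece to the flat pieces of its two sheets. We obtain a smooth surface $\Sigma$ and a complete immersion $\iota\colon\Sigma\to\HH\times[0,h]$. Note that parallel sheets have flat pieces with the same image.

Cut each link piece along its middle line, which is $s=0$ for slices and steps and $t=h/2$ for folds. This divides $\Sigma$ into closed {\em cells} $\Sigma_v$, one for each sheet $v$. Each cell is homeomorphic to the corresponding closed tile $\overline\Omega$, and $\iota$ maps it properly into $\overline\Omega\times[0,h]$. Hence $\Sigma$ is homeomorphic to $|\cP|$.

The second fundamental form of $\iota$ and each of its covariant derivatives are bounded in terms of $h$ only. So Schauder estimates hold uniformly on $\Sigma$. Also, there is $r_0\in(0,\frac14)$, depending only on $h$, such that $d(x,\cdot)^2$ is smooth on the closed ball of radius $r_0$ about any $x\in\Sigma$, with gradient and Hessian bounded by $C$.

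We use the weight
\[
W=\sum_{\gamma\in\Gamma}w_\gamma ,
\]
a function on $\HH$ which we pull back to $\Sigma$. If $\gamma$ is a geodesic of $\Gamma$ nearest to $x\in\HH$, then $d(x,\gamma')\geq d(\gamma,\gamma')/2$ for all $\gamma'\in\Gamma$. As $a\geq\frac12$, this gives $w_{\gamma'}(x)\leq2e^{-d(\gamma,\gamma')/4}$, and so
\begin{equation}\label{eq:W}
w_\gamma(x)\leq W(x)\leq w_\gamma(x)+2\delta\leq3 .
\end{equation}
The derivatives of $w_\gamma$ of any fixed order are bounded by $Cw_\gamma$. The analogous bounds follow for $W$ and for $W-w_\gamma$.

Let $L=\Delta+|A|^2+\operatorname{Ric}(N,N)$ on $\Sigma$. On a flat piece, Lemma~\ref{lem:super} for slices applies to every term of $W$ and gives $LW\leq-\mu W$. A link piece at $\gamma$ differs from its model by $O(e^{-R})$ in every $C^k$ norm, so there $Lw_\gamma\leq(-\mu+Ce^{-R})w_\gamma$. On the same piece, \eqref{eq:W} gives $W-w_\gamma\leq2\delta\leq Ce^{-R}w_\gamma$. Therefore, for $R$ large,
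\begin{equation}\label{eq:LW}
LW\leq-\frac\mu2\,W\qquad\text{on }\Sigma .
\end{equation}

\paragraph{The exact solution.}
Let $\widehat\Sigma$ be the double cover of $\Sigma$ formed by the pairs $(x,N)$, where $N$ is a unit normal at $x$. For a function $u$ on an open subset of $\widehat\Sigma$, with small $C^2$ norm, let $\cH(u)$ be the mean curvature of the normal graph $\exp_\iota(uN)$. We normalize it so that
\[
\cH(u)=\cH(0)+Lu+Q(u),
\]
where $Q$ vanishes to second order at $0$. If $u$ is odd under $N\mapsto-N$, then so is $\cH(u)$, and the normal graph is defined on $\Sigma$.

Put $\|u\|_k=\|u/W\|_{C^{k,1/2}(\widehat\Sigma)}$. The function $\cH(0)$ is supported in the regions $R\leq|s_\gamma|\leq R+1$. There it is $O(e^{-R})$ together with its derivatives, while $W\geq e^{-a(R+1)}$. Thus
\[
\|\cH(0)\|_0\leq Ce^{-\eta R}.
\]
The operator
\[
f\mapsto W^{-1}L(Wf)=\Delta f+2\langle\nabla\log W,\nabla f\rangle+\frac{LW}{W}f
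\]
has coefficients bounded in $C^1$, and its zeroth order coefficient is at most $-\mu/2$ by~\eqref{eq:LW}. Given a right-hand side $f_0\in C^{0,1/2}$, solve the Dirichlet problems with zero boundary values on an exhaustion of each component. By the maximum principle the solutions are bounded by $\frac2\mu\sup|f_0|$. By the Schauder estimates~\cite{gt}, a subsequence converges to a solution with $\|f\|_{C^{2,1/2}}\leq C\|f_0\|_{C^{0,1/2}}$. This is the only bounded solution, by the Omori-Yau maximum principle. Hence $L$ has an inverse with $\|L^{-1}f\|_2\leq C\|f\|_0$, and this inverse preserves oddness.

The value of $\cH(u)$ is a smooth function of $(u,\nabla u,\nabla^2u)$, with uniform bounds when these are small. Since $W\leq3$, we get
\[
\|Q(u)-Q(u')\|_0\leq C\big(\|u\|_2+\|u'\|_2\big)\|u-u'\|_2
\]
for $u,u'$ of small norm. So for $R$ large, the map $u\mapsto-L^{-1}(\cH(0)+Q(u))$ is a contraction of a ball of radius $Ce^{-\eta R}$ in the space of odd functions. Its fixed point is smooth and satisfies
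\begin{equation}\label{eq:u}
\cH(u)=0,\qquad\|u\|_2\leq Ce^{-\eta R}.
\end{equation}

We define $X=\exp_\iota(uN)$. For $R$ large this is a complete minimal immersion of $\Sigma$ with bounded second fundamental form, and $|u|<\min\{\varepsilon,1\}$. The coefficients of its Jacobi operator $L_X$ differ from those of $L$ by at most $Ce^{-\eta R}$. Hence $L_XW<0$ for $R$ large. A positive supersolution implies stability~\cite{fs}, so $X$ is stable. It only remains to prove that $X$ is injective.

\paragraph{Comparison of solutions.}
Given $\varepsilon_0>0$, call a solution of $\cH=0$ on a subset of $\widehat\Sigma$ {\em small} if it is bounded by $\varepsilon_0W$, together with its first and second derivatives.

\begin{lemma}\label{lem:comp}
There are $\varepsilon_0>0$ and $\theta\in(0,1)$, depending only on $h$, such that the following holds. Let $B=B_{r_0}(x)\subset\widehat\Sigma$ and let $U\subset B$ be an open set containing $x$. Let $u_1,u_2\in C^2(\overline U)$ be small solutions, and put $g=(u_1-u_2)/W$. Then $g$ solves a uniformly elliptic linear equation with bounded coefficients and negative zeroth order coefficient. If $g\leq0$ on $\partial U\cap B$, then
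\[
g(x)\leq\theta\sup_Ug^+ .
\]
\end{lemma}

\begin{proof}
We have $\widetilde L(u_1-u_2)=0$, where $\widetilde L$ is the average of the linearizations of $\cH$ along the segment from $u_2$ to $u_1$. The coefficients of $\widetilde L$ are within $C\varepsilon_0$ of those of $L$. For $\varepsilon_0$ small, the operator ${\mathcal E}f=W^{-1}\widetilde L(Wf)$ is therefore uniformly elliptic with coefficients bounded by $C$. By~\eqref{eq:LW}, its zeroth order coefficient $\widetilde LW/W$ is at most $-\mu/4$. Moreover ${\mathcal E}g=0$.

Choose $\kappa>0$, depending only on $h$, so that
\[
{\mathcal E}\big(1+\kappa\,d(x,\cdot)^2\big)\leq C\kappa-\mu/4\leq0 .
\]
Set $\theta=(1+\kappa r_0^2)^{-1}$ and $m=\sup_Ug^+$. The supersolution $\theta m\,(1+\kappa\,d(x,\cdot)^2)$ is non-negative and equals $m$ on $\partial B$, so it is at least $g$ on $\partial U$. The maximum principle gives $g(x)\leq\theta m$.
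\end{proof}

Let $u_1,u_2$ be small solutions on a ball $B_\rho(x)$. Applying the lemma repeatedly to $\pm g$, with $U=B$, we get
\begin{equation}\label{eq:decay}
|u_1-u_2|(x)\leq C\theta^{\rho/r_0}.
\end{equation}
By~\eqref{eq:u}, our solution $u$ is small when $R$ is large. The following consequence will be used to find limit points.

\begin{lemma}\label{lem:local}
Let $x\in\Sigma$, and let $j\colon B_\rho(x)\to\Sigma$ be a smooth map with $\iota\circ j=\iota$. Then $d\big(X(x),X(j(x))\big)\leq C\theta^{\rho/r_0}$.
\end{lemma}

\begin{proof}
Lift $j$ to $\widehat\Sigma$ by keeping the normal vector. As $W\circ j=W$, both $u$ and $u\circ j$ are small solutions, and~\eqref{eq:decay} applies.
\end{proof}

We now fix the parameters. Each model $E$ is the normal graph over $E_R$ of a function $u_E$. This function vanishes for $|s|\leq R$ and is $O(e^{-|s|})$ together with its derivatives. So $u_E$ and its first two derivatives are bounded by $Ce^{-\eta R}w_\gamma$. Also, for $R$ large the surfaces $E_R$ have embedded tubular neighborhoods of a radius independent of $R$. We fix $R$ so large that all the previous requirements hold, that $u_E$ is small, and that $\sup|u|$ is less than this radius.

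Let $d_R$ be the least distance between the parts in $\{|s|\leq R+2\}$ of two disjoint models along the same geodesic. These parts are compact modulo translation in $r$, so $d_R>0$. A ball of radius $D-2R-4$ centered in a link piece meets no other link piece, and $\iota$ maps it into the corresponding $E_R$. We can therefore apply~\eqref{eq:decay} to $u$ and $u_E$ on this ball. Since $D\to\infty$ as $\delta\to0$, we can fix $\delta$ so that
\begin{equation}\label{eq:close}
|u-u_E|<d_R/2\qquad\text{on every link piece with model }E .
\end{equation}

\paragraph{Embeddedness.}
We first translate (P3) into geometry.

\begin{lemma}\label{lem:order}
Let $v<v'$ be parallel sheets, linked at $\gamma$ to $\bar v,\bar v'$.
\begin{itemize}
\item[(i)] If the links have the same model, then $\bar v<\bar v'$ when it is a slice or a step, and $\bar v>\bar v'$ when it is a fold.
\item[(ii)] If the pair splits at $\gamma$, then at their common port the wing of the model of $v$ lies strictly below the wing of the model of $v'$.
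\end{itemize}
Moreover, the two steps along a geodesic cannot both be models of links.
\end{lemma}

\begin{proof}
Call the sides of $\gamma$ left and right. The list in (P3) consists of four consecutive groups: left lower, left upper, right upper, right lower. One step joins the first group to the third, and the other joins the second to the fourth. Such links are interlaced, which proves the last assertion.

By the symmetries $s\mapsto-s$ and $t\mapsto h-t$ (the latter reverses all orders), we may assume that $v,v'$ are in the first group. Then $\bar v,\bar v'$ are in later groups, and (P3) forces $\bar v'$ to come before $\bar v$ in the list. This gives (i). A link from the first group to the second, third or fourth has $c=c_2$, $c_1$ or $0$ respectively. So (ii) follows from~\eqref{eq:order}.
\end{proof}

Let $Z$ be the set of pairs $(x,x')\in\Sigma\times\Sigma$, with $\iota(x)=\iota(x')$, of one of the following two kinds:
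\begin{itemize}
\item $x,x'$ lie in the flat pieces of two parallel sheets $v,v'$;
\item $x,x'$ lie in the pieces of two distinct links with the same geodesic and the same model.
\end{itemize}
Then $Z$ is a surface with boundary, locally identified with a part of $\Sigma$ by either projection. Its boundary consists of the curves $|s_\gamma|=R+2$ at which a pair of parallel sheets splits. By (P4), every component of $Z$ has non-empty boundary.

On the part of $Z$ given by $(v,v')$, choose $N=\partial_t$ if $v<v'$ and $N=-\partial_t$ if $v>v'$. An upward normal stays upward across a slice or a step, and becomes downward across a fold. So by Lemma~\ref{lem:order}(i), $N$ extends to a continuous unit normal on $Z$. Define the bounded function
\[
g(x,x')=\frac{u(x,N)-u(x',N)}{W(x)} .
\]
We claim that $g<0$ on $Z$.

Consider first a point of $\partial Z$, and let $E,E'$ be the models of the two links there. By Lemma~\ref{lem:order}(ii) and the definition of $d_R$, we have $u_{E'}-u_E\geq d_R$ with respect to $N$. Then~\eqref{eq:close} gives $g<0$ on $\partial Z$.

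Now let $m=\sup_Zg^+$ and let $(x,x')$ be an interior point of $Z$. The ball $B$ of radius $r_0$ about $(x,N)$ meets at most one of the curves which separate flat pieces from link pieces. If the corresponding curve of $Z$ is a boundary curve, let $U$ be the component of its complement in $B$ which contains the center. In all other cases let $U=B$. Then $\overline U$ is identified with a subset of $Z$, and the two terms in the numerator of $g$ are small solutions on it. Lemma~\ref{lem:comp} gives $g(x,x')\leq\theta m$. Hence $m\leq\theta m$, that is, $g\leq0$. If $g$ vanished at some point, it would vanish on a whole component of $Z$ by the strong maximum principle. This is impossible, since that component has boundary. The claim is proved.

Suppose finally that $X(x)=X(x')$ with $x\neq x'$. The displacement from $\iota$ to $X$ has length less than $1$, and it is vertical at distance at least $R+1$ from $\Gamma$. So $X$ sends each flat piece to a vertical graph over its original domain, and the interior of each link piece at $\gamma$ into $\{|s_\gamma|<R+2\}$. There are therefore two cases.
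\begin{itemize}
\item Both points lie in flat pieces over the same tile. Since $h>2$, their levels agree. Hence $(x,x')\in Z$.
\item Both points lie in link pieces at the same geodesic. If the models were different, they would be disjoint by the last assertion of Lemma~\ref{lem:order}, and~\eqref{eq:close} would give $X(x)\neq X(x')$. So both links have the same model $E$. Since $X(x)$ lies in the embedded tubular neighborhood of $E_R$, we get $\iota(x)=\iota(x')$. Hence $(x,x')\in Z$.
\end{itemize}
In both cases $g(x,x')=0$, contrary to the claim. This completes the proof of Proposition~\ref{prop:main}.\qed

\medskip

From now on, given $h_0>\pi$, we fix $h\in(\pi,h_0)$ and $\varepsilon=(h_0-h)/2$, and take $\delta$ as above. After a vertical translation, all folded examples lie in $\HH\times(0,h_0)$.

\section{Spiral examples}\label{sec:spiral}

We now describe some patterns. A tile has {\em type $(p,q)$} if it has $p$ lower and $q$ upper sheets. Suppose that on the two sides of a geodesic we are given finite ordered sets of sheets whose cardinalities differ by $0$ or $2$. The {\em standard links} between them are defined as follows. If one set is larger, its last lower sheet is linked to its first upper sheet, by a fold. The remaining sheets are linked across the geodesic, preserving the order. Standard links satisfy (P3).

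A {\em spiral tile}, of type $(p,q)^*$, has exactly two sides, an entrance $\alpha$ and an exit $\beta$. Its first $p$ sheets are lower and its last $q$ sheets are upper; we call these {\em passing} sheets. Between them it has the sheets
\[
v_0<v_2<v_4<\cdots<b_0<b_1<\cdots<v_5<v_3<v_1 ,
\]
where even indices are lower and odd indices are upper. For all $i\geq0$ we link $v_{2i}$ to $v_{2i+1}$ at $\beta$, and $v_{2i+1}$ to $v_{2i+2}$ at $\alpha$. We link $b_0$ to $b_1$ at both $\alpha$ and $\beta$. At $\alpha$, the passing sheets and $v_0$ are joined by standard links to a tile with $p+q+1$ sheets. At $\beta$, the passing sheets are joined by standard links to a tile with $p+q$ sheets.

On each side the folds are nested and involve a set of consecutive sheets, so (P3) holds. In $|\cP|$, the sheets $b_0,b_1$ form a component which is an annulus. The sheets $v_i$ form a chain of strips, homeomorphic to a closed half-plane. Thus, topologically, the sheet which enters at $v_0$ is simply completed by a half-plane. However, it is absent beyond the exit, so the sheets on its two sides can be joined there. This is the source of non-orientability.

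A {\em block} is one of the following four configurations of finitely many tiles filling a half-plane $\Pi$. The tile on the other side of $\partial\Pi$ has type $(1,1)$. We list the tiles starting from the one adjacent to $\partial\Pi$. An arrow indicates a common side, crossed while moving away from $\partial\Pi$, and the tiles have no other sides. Spiral tiles are crossed from entrance to exit, and all links not defined above are standard.
\begin{itemize}
\item {\em Cap:} a single tile, of type $(0,0)$.
\item {\em Spiral:} $(1,0)^*\to(1,0)$.
\item {\em Cross-cap:} $(3,1)\to(2,2)$, where the tile $(2,2)$ has two further sides, which lead to
\[
(1,1)\qquad\text{and}\qquad(2,1)^*\to(2,1)\to(1,0).
\]
\item {\em Handle:} $(3,1)\to(2,2)$, where the tile $(2,2)$ has three further sides. In cyclic order, starting after the side shared with $(3,1)$, they lead to
\[
(1,1),\qquad(3,1)\to(1,1),\qquad(1,1).
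\]
\end{itemize}

Without a block, the two sheets of the outer tile would extend over $\Pi$ as two half-planes. A cap removes these half-planes and glues their boundary lines. The other blocks act as follows.

\begin{lemma}\label{lem:blocks}
Disregard the annuli $b_0\cup b_1$. Over a spiral, cross-cap or handle block, the surface has two components, each bounded by one line over $\partial\Pi$. The one attached to the lower outer sheet is a closed half-plane. The other is, respectively, a closed half-plane, its connected sum with a projective plane, or its connected sum with a torus.
\end{lemma}

\begin{proof}
For the spiral block this was observed above. In the other two cases, number the sheets of the tile $(2,2)$ as $1<2<3<4$. Cut the surface along all the folds, except those between the sheets $v_i$. We obtain four simply-connected pieces $Y_1,\dots,Y_4$, where $Y_i$ contains the sheet $i$. Each is homeomorphic to a closed disk whose boundary has been deleted except for finitely many open arcs. We orient each piece by the projection of its sheet over the tile $(2,2)$. These orientations disagree across each of the folds that we have cut.

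The piece $Y_1$ meets no fold and is a half-plane attached to the lower outer sheet. The piece $Y_2$ contains the line attached to the upper outer sheet. The fold at $\partial\Pi$ joins $Y_3$ to $Y_4$.

In a cross-cap, the first branch has a fold joining $Y_2$ to $Y_3$. In the second branch, $Y_3$ enters the spiral at $v_0$, and the last geodesic has a fold joining $Y_2$ to $Y_4$. So three disks are glued in a cycle, with three changes of orientation. The result is a M\"obius band.

In a handle, the three branches have folds joining $Y_3$ to $Y_2$, $Y_4$ and $Y_2$, in this order. So $Y_2$ and $Y_4$ are two bands attached to the disk $Y_3$ along interlaced pairs of arcs. Reversing the orientation of $Y_3$ orients the union. The result is a torus with one hole.

In both cases the boundary circle has been deleted except for one open arc, over $\partial\Pi$. This proves the lemma.
\end{proof}

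Consider a central tile of type $(1,1)$, with a block in each of its finitely or infinitely many complementary half-planes. We assume that at least one block is a cap, and that the family of all the geodesics is $\delta$-sparse. We call this a {\em block pattern}. The surface $|\cP|$ consists of one annulus for each spiral tile, and one further component $F$, which contains both central sheets.

Let us check (P4). Suppose that no sequence of continuations of a parallel pair $(v,v')$ leads to a splitting. Then the pair can be continued along any path of links starting at $v$, or at $v'$. If $v$ or $v'$ belongs to $F$, we reach a parallel pair over the central tile, which has none. Otherwise $\{v,v'\}=\{b_0,b_1\}$ in some spiral tile, and these sheets are not parallel. So (P4) holds.

We apply Proposition~\ref{prop:main}, regard $F$ as a component of $\Sigma$, and set $M=X(F)$. When there is at least one spiral tile, we call $M$ a {\em spiral example}.

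\begin{lemma}\label{lem:limit}
The map $X|_F$ is a homeomorphism onto $M$. The set $\overline M\setminus M$ is a locally finite disjoint union of properly embedded stable minimal annuli, one for each spiral tile.
\end{lemma}

\begin{proof}
The map $X$ is proper on each cell and moves points a distance less than $1$ from $\iota$. The tiles form a locally finite family. Hence the annuli $X(\Sigma_{b_0}\cup\Sigma_{b_1})$ are properly embedded and form a locally finite family. They are disjoint from each other and from $M$, because $X$ is injective.

For each spiral tile there is a natural map
\[
j\colon\bigcup_{i\geq1}\Sigma_{v_i}\to\Sigma_{b_0}\cup\Sigma_{b_1}
\]
with $\iota\circ j=\iota$. It sends $\Sigma_{v_i}$ onto $\Sigma_{b_0}$ or $\Sigma_{b_1}$, according to the parity of $i$. The intrinsic distance from $\Sigma_{v_i}$ to $\Sigma_{v_0}$ tends to infinity with $i$. So Lemma~\ref{lem:local} gives
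\begin{equation}\label{eq:spiral}
\sup_{x\in\Sigma_{v_i}}d\big(X(x),X(j(x))\big)\to0\qquad\text{as }i\to\infty .
\end{equation}
Thus each annulus lies in $\overline M$.

Conversely, let $x_k$ be a divergent sequence in $F$ such that $X(x_k)$ converges. The points $x_k$ lie over finitely many tiles, and each cell contains only finitely many of them. After passing to a subsequence, $x_k\in\Sigma_{v_{i_k}}$ for a fixed spiral tile, with $i_k\to\infty$. By~\eqref{eq:spiral}, the limit lies on the corresponding annulus. In particular it does not lie on $M$. Both assertions follow.
\end{proof}

With one cap and one spiral, $M$ is a complete non-proper embedded stable minimal disk in the slab. With one cap and one cross-cap, $M$ is a complete embedded stable minimal M\"obius band. Each of them accumulates on a single annulus. The geodesics can be chosen $\delta$-sparse, as we explain in the next section.

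\section{Spiral examples with arbitrary topology}\label{sec:top}

In this section we prove Theorem~\ref{thm:A}. By Proposition~\ref{prop:main} and Lemma~\ref{lem:limit}, it suffices to find a block pattern with $F$ homeomorphic to $S$ which has at least one spiral tile, and exactly one if $S$ is orientable. Recall that homeomorphic surfaces are diffeomorphic.

The surface $S$ has an exhaustion by compact connected subsurfaces $S_n\subset\operatorname{int}S_{n+1}$ with the following properties (compare~\cite{fmm}).
\begin{itemize}
\item $S_1$ is a disk.
\item Each component of $S_{n+1}\setminus\operatorname{int}S_n$ meets $S_n$ along exactly one circle.
\item All these components are annuli, with at most one exception. The exception is a pair of pants, a torus with two holes or a projective plane with two holes.
\end{itemize}
To obtain it, start with an exhaustion, beginning with a disk, in which every complementary component has non-compact closure and connected boundary. Each piece between consecutive terms has one inner boundary circle and at least one outer one. By the classification of compact surfaces, it can be subdivided into pieces of the kinds listed.

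Consider now a block pattern with finitely many blocks. The double of the convex domain bounded by the geodesics of the caps is a planar surface. It has one annular end for each component $J$ of the complement in $\partial_\infty\HH$ of the closed ideal arcs of the caps. By Lemma~\ref{lem:blocks}, $F$ is obtained from this double by finitely many connected sums. So $F$ has finite topology, with one end for each $J$. Each $J$ contains points outside the closed ideal arcs of all the blocks, and we call these points {\em free}.

We can insert a new block in an arbitrarily small half-plane about a free point. We do so one geodesic at a time. Each new geodesic is chosen to bound a small half-plane about an interior point of an ideal arc of the appropriate tile. It is then as far as we wish from the finitely many previous ones. In this way we keep the sum of $e^{-d(\gamma,\gamma')/4}$, over all pairs of distinct geodesics, less than $\delta$ at every stage. The union of all the stages will then be $\delta$-sparse.

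We construct inductively block patterns $\cP_n$ with finitely many blocks and main components $F_n$, compact subsurfaces $K_n\subset F_n$, and homeomorphisms $\varphi_n\colon S_n\to K_n$, such that:
\begin{itemize}
\item[(a)] $F_n\setminus\operatorname{int}K_n$ is a disjoint union of annuli $A_J\cong{\mathbb S}^1\times[0,\infty)$, one for each end.
\item[(b)] $K_n$ contains all the points of $F_n$ over the closed disk of radius $n$ about a fixed origin of $\HH$, except possibly those in the sheets $v_i$ with $i>n$.
\item[(c)] $\cP_{n+1}$ is obtained from $\cP_n$ by inserting at most one block, in a closed half-plane disjoint from the projection of $K_n$. Moreover $K_n\subset\operatorname{int}K_{n+1}$ and $\varphi_{n+1}$ extends $\varphi_n$.
\end{itemize}
Note that (b) only asks $K_n$ to contain a relatively compact set.

Let $\cP_1$ have one cap and one spiral. Then $F_1$ is a plane, and we take for $K_1$ a large disk. Suppose that $\cP_n$, $K_n$ and $\varphi_n$ are given. If all the components of $S_{n+1}\setminus\operatorname{int}S_n$ are annuli, set $\cP_{n+1}=\cP_n$. Otherwise, $\varphi_n$ sends the inner circle of the exceptional component to the boundary of some $A_J$. Choose a half-plane about a free point of $J$, so small that it misses the other blocks and the projection of $K_n$. The two half-planes of $F_n$ over it lie in $A_J$. We insert there a cap, a handle or a cross-cap, according to whether the exceptional component is a pair of pants, a torus with two holes or a projective plane with two holes.

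This changes only $A_J$. By Lemma~\ref{lem:blocks}, a handle or a cross-cap replaces $A_J$ with its connected sum with a torus or a projective plane. A cap attaches a band to $A_J$ and divides $J$ in two. The result is connected, has Euler characteristic $-1$, one boundary circle and two ends, so it is a pair of pants with two boundary circles deleted.

In all cases we obtain $K_{n+1}$ by truncating the ends of $F_{n+1}$ far enough out. Then (a) and (b) hold, and the components of $K_{n+1}\setminus\operatorname{int}K_n$ are homeomorphic to the corresponding components of $S_{n+1}\setminus\operatorname{int}S_n$. Given two homeomorphic compact connected surfaces, any homeomorphism from one boundary circle of the first to one boundary circle of the second extends to the surfaces. So $\varphi_n$ extends to $\varphi_{n+1}$, and the induction is complete.

Let $\cP$ be the block pattern containing all the blocks that we have inserted. By (c), each $K_n$ is a subsurface of its main component $F$. Every point of $F$ belongs to $F_n$ for all large $n$, and hence to some $K_n$ by (b). Therefore the maps $\varphi_n$ define a homeomorphism from $S$ onto $F$. If $S$ is orientable, no cross-cap has been used and the only spiral tile is that of $\cP_1$. This proves Theorem~\ref{thm:A}.\qed

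\begin{remark}\label{rem:proper}
If $S$ is orientable and we omit the spiral from $\cP_1$, then every tile has at most four sheets and $X$ is proper. So every open orientable surface can be properly embedded, as a stable minimal surface with bounded curvature, in any slab of height greater than $\pi$. By the Slab Theorem~\cite{chr} quoted in the introduction, this fails for the once-punctured torus in every slab of height less than $\pi$.
\end{remark}

\section{Recurrent examples}

We finally prove Theorem~\ref{thm:B}. The pattern is read from a planar curve which is familiar from surface topology: a leaf of a lamination of irrational slope on the four-punctured sphere.

Fix an irrational number $\lambda\in(0,1)$ and a point $y_0\in(0,1)\setminus(\Q+\Q\lambda)$. For $n\in\Z$ define points of $(0,1)$ by
\[
y_{2n}\equiv y_0+n\lambda,\qquad y_{2n+1}\equiv-y_0-n\lambda\pmod 1 .
\]
They are distinct, and different from $\lambda$ and from the three points
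\[
m_1=\frac\lambda2\ <\ m_2=\frac12\ <\ m_3=\frac{1+\lambda}2 .
\]
In the complex plane, join $y_{2n}$ to $y_{2n+1}$ by a semicircle above the real axis, and $y_{2n+1}$ to $y_{2n+2}$ by a semicircle below it. The upper semicircles are centered at $m_2$. Each lower one is either centered at $m_1$ with endpoints in $(0,\lambda)$, or centered at $m_3$ with endpoints in $(\lambda,1)$. Hence their union is a curve $\Lambda$ without self-intersections. It is transverse to the lines $\ell_i=\{\operatorname{Re}z=m_i\}$, and each semicircle meets at least one of them.

Take a $\delta$-sparse family of four geodesics $\gamma_0,\dots,\gamma_3$, orthogonal to a common geodesic and in this order. For $i=1,2,3$, the sheets of the tile between $\gamma_{i-1}$ and $\gamma_i$ are the points of $\Lambda\cap\ell_i$, ordered by their imaginary parts. A sheet is upper or lower according to the sign of its imaginary part. The two outer tiles have no sheets. Put $m_0=-\infty$ and $m_4=+\infty$. We link two sheets at $\gamma_i$ if they are the endpoints of a subarc of $\Lambda$ whose interior lies in $\{m_i<\operatorname{Re}z<m_{i+1}\}$.

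Let us check that this is a pattern. A subarc as above contains no whole semicircle, so it crosses the real axis at most once. Thus it crosses the axis exactly when its endpoints have different levels. If both endpoints lie on the same line, the subarc does cross the axis, because a semicircle meets a vertical line at most once. This gives (P2). The subarcs in a given strip or half-plane are disjoint, so (P3) follows from the Jordan curve theorem.

Suppose that (P4) fails for a parallel pair $(v,v')$. Follow $\Lambda$ from $v$ and from $v'$, starting to the right. The two paths pass through links with the same geodesics and the same models. Let $z_0,z_1,\dots$ and $z_0',z_1',\dots$ be their successive crossings of the real axis. Then $z_k$ and $z_k'$ lie on the same side of $\frac12$ for every $k$. Now $z_0\neq z_0'$, since $v$ and $v'$ lie on different semicircles in the same half-plane. Moreover
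\[
z_{2n}\equiv z_0\pm n\lambda,\qquad z'_{2n}\equiv z'_0\pm n\lambda\pmod1,
\]
with the same sign. Forward orbits of an irrational rotation are dense, so for some $n$ we have $z_{2n}\in(0,\frac12)$ and $z'_{2n}\in(\frac12,1)$. This contradiction proves (P4).

The surface $|\cP|$ is a bi-infinite chain of strips, hence a disk. Proposition~\ref{prop:main} gives a complete, stable, injectively immersed minimal disk $M=X(\Sigma)$ with bounded second fundamental form. We call it a {\em recurrent example}.

We next study how $M$ accumulates. Number the sheets as $(e_i)_{i\in\Z}$ along $\Lambda$. Label $e_i$ by its tile, its level and the geodesic at which it is linked to $e_{i+1}$. The labels met between $y_{2n}$ and $y_{2n+k}$ depend only on which of the intervals $(m_i,m_{i+1})$ contain $y_{2n},\dots,y_{2n+k}$. So the same word of labels is met between $y_{2n'}$ and $y_{2n'+k}$ whenever $y_{2n'}$ is close enough to $y_{2n}$. An orbit of an irrational rotation visits any open interval with bounded gaps. Hence every finite word in the sequence of labels recurs with bounded gaps.

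Two occurrences of a long word give a map $j$ as in Lemma~\ref{lem:local}, defined on a large ball about any point of the middle cell. We deduce the following property.
\begin{itemize}
\item[$(*)$] For every $x\in\Sigma$ and $\zeta>0$ there is $n$ such that any $n$ consecutive cells contain a point $x'$ with $\iota(x')=\iota(x)$ and $d(X(x),X(x'))<\zeta$.
\end{itemize}
In particular, every point of $M$ is the limit of a sequence which diverges in $M$.

Since $M$ is complete and injectively immersed, with bounded second fundamental form, its closure is a minimal lamination. Moreover, if $X(x_k)\to p$, then the intrinsic balls of any fixed radius about $x_k$ subconverge into the leaf through $p$. These are standard consequences of the uniform local description of $M$ by disjoint graphs; see~\cite{mr}.

Let $M'$ be a leaf and write $p=\lim X(x_k)$ for some $p\in M'$. Fix $x\in\Sigma$ and $\zeta>0$. By $(*)$ there are points $x_k'$, at most $n$ cells away from $x_k$, with $\iota(x_k')=\iota(x)$ and $d(X(x),X(x'_k))<\zeta$. The points $\iota(x_k)$ and $\iota(x'_k)$ stay in a compact set. There are only finitely many possibilities for the restriction of $\iota$ to a given number of consecutive cells, and each is proper. Therefore the intrinsic distances from $x_k$ to $x_k'$ are bounded. A subsequence of $X(x_k')$ then converges to a point of $M'$ within distance $\zeta$ of $X(x)$. This proves that $M'$ is dense in $\overline M$.

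No plaque of a lamination chart is isolated. Indeed, an isolated plaque would lie in the dense leaf $M$. But each point of $M$ is the limit of a sequence diverging in $M$, and such a sequence eventually lies in other plaques because $X$ is injective. So the local transversals are perfect sets, and hence uncountable. Each leaf contains only countably many plaques of a chart, so there are uncountably many leaves. Finally, a proper leaf would be closed and dense in $\overline M$, and hence the only leaf. Thus no leaf is proper, and Theorem~\ref{thm:B} is proved.\qed

\end{document}
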